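\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{^{\mathsf{T}}}

\begin{document}

\title{A Short Proof of Log-Concave Coupling for Neural Network Posteriors via Sign Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the log-concave coupling theorem of McDonald and Barron. Consider a single-hidden-layer network with $K$ neurons, fixed outer weights, and inner weight vectors with a uniform prior on the $\ell_1$ ball in dimension $d$. With $N$ observations and inverse temperature $\beta$, the theorem expresses the posterior as a log-concave mixture of log-concave densities, provided that $Kd\ge C(\beta N)^2$ and $K$ is not too large.

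We keep the coupling and the constants of that theorem. The main step, a bound on a conditional covariance, follows from two changes of variables: contracting the $\ell_1$ ball toward a vertex, and flipping the sign of one coordinate. The same argument shows that $Kd\ge C'(\beta N)^{3/2}$ is already enough.
\end{abstract}

\tableofcontents

\section{Introduction}

A single-hidden-layer neural network with activation function $\psi$ is a function of the form
\begin{equation}
f(w,x)=\sum_{k=1}^K c_k\,\psi(w_k\cdot x).\label{net}
\end{equation}
Here the outer weights $c_k=\pm V/K$ are fixed, and the inner weights $w_k\in\mathbb{R}^d$, with $\|w_k\|_1\le1$, are to be estimated. A Bayesian fit requires samples from a posterior density $p(w)$ which may have many modes. Classical polynomial-time guarantees for Markov chain sampling, such as those of \cite{LV}, concern log-concave densities and so do not apply directly.

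McDonald and Barron \cite{MB} address this by constructing an auxiliary random vector $\xi$ for which
\begin{equation}
p(w)=\int p(w|\xi)\,p(\xi)\,d\xi,\label{mixture}
\end{equation}
with $p(\xi)$ and every $p(w|\xi)$ log-concave. They call this a \emph{log-concave coupling}. It reduces a posterior draw to two log-concave draws, first of $\xi$ and then of $w$ given $\xi$.

The difficult part is an upper bound on the covariance of $w$ given $\xi$. The only earlier proof we know is sketched for one neuron in \cite{ISIT} and carried out in \cite{MB}; see also \cite{thesis}. It transfers moments from the prior by a H\"older inequality whose exponent is of order $\beta N$. This calls for Dirichlet moments of all orders, two multinomial expansions, Stirling's bounds, and a growth estimate for a cumulant generating function. A separate analysis, through extremal sets and Gaussian tail ratios, shows that the logarithm of a truncation probability has small gradient and Hessian.

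Our proof needs none of these steps. We use only that each partial derivative of $\log p(w|\xi)$ is bounded by a number $L$, which in the case of interest is at most $d/10$. Contraction toward a vertex shows that each coordinate of $w$ has size $O(1/d)$. A sign flip shows that its mean, given the preceding coordinates, has size $O(L/d^2)$. Once these means are subtracted the coordinates are orthogonal, and the covariance bound follows. The truncation costs one union bound and one use of the Cauchy--Schwarz inequality. No result of \cite{MB} is assumed.

\section{Notation}

\begin{itemize}
\item $S_1^d$ is the unit $\ell_1$ ball of $\mathbb{R}^d$, and $S=(S_1^d)^K$.
\item A vector $w\in\mathbb{R}^{Kd}$ has blocks $w_k\in\mathbb{R}^d$ and coordinates $w_{k,j}$. A vector $\xi\in\mathbb{R}^{NK}$ has blocks $\xi_k\in\mathbb{R}^N$.
\item $\mathbf{X}$ is the $N\times d$ matrix whose rows are the inputs $x_i$, and $\M$ is the block diagonal matrix with $\M w=(\mathbf{X}w_1,\ldots,\mathbf{X}w_K)$.
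\item $\partial_v^2$ is the second derivative along the vector $v$, and $\log$ is the natural logarithm.
\end{itemize}

\section{Bayesian Model and Result}

The data are $N$ pairs $(x_i,y_i)\in[-1,1]^d\times\mathbb{R}$. Fix $V>0$ and the signs of the $c_k$ in \eqref{net}. On $[-1,1]$ the activation satisfies $|\psi|\le a_0$, $|\psi'|\le a_1$ and $|\psi''|\le a_2$, where $a_0,a_1,a_2\ge1$. To include the squared ReLU, we read the last condition as saying that $\psi'$ is $a_2$-Lipschitz. The residuals and the loss are
\begin{equation}
\res_i(w)=y_i-f(w,x_i),\qquad \ell(w)=\frac12\sum_{i=1}^N\res_i(w)^2 .
\end{equation}

\subsection{Prior and Posterior}

The prior is uniform on $S$. For $\beta>0$ the posterior density is therefore
\begin{equation}
p(w)\propto 1_S(w)\,e^{-\beta\ell(w)}.
\end{equation}
On $S$ we have $|w_k\cdot x_i|\le1$, and hence $|\res_i(w)|\le C_N$, where
\begin{equation}
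C_N=\max_{i\le N}|y_i|+a_0V .
\end{equation}

\subsection{Log-Concave Coupling}

\begin{theorem}[McDonald and Barron {\cite[Theorem 1]{MB}}]\label{main}
Let $d,K\ge2$ and $0<\delta\le1/12$. Put $A_1=2a_1+8a_2$, $A_2=2\sqrt{a_2}$ and
\begin{equation}
A_3=8\sqrt e\,a_2(C_NV)^{3/2}\big[A_1+A_2(C_NV)^{1/2}\big].
\end{equation}
Suppose that
\begin{align}
K\log(2Kd/\delta)&\le\beta N,\label{Kcond}\\
Kd&\ge A_3(\beta N)^2.\label{dcond}
\end{align}
Then the posterior has a representation \eqref{mixture} in which every $p(w|\xi)$ is log-concave and $p(\xi)$ is strictly log-concave on its convex support.
\end{theorem}

The statement in \cite{MB} is slightly narrower. It takes $\delta\le0.05$, and it claims strict log-concavity only when \eqref{dcond} is strict. Its further hypothesis $\beta N\ge2$ follows from \eqref{Kcond}.

\section{Posterior Densities and Log-Concave Coupling}

From here on, $d,K\ge2$ and $0<\delta\le1/12$. We abbreviate
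\begin{equation}
b=C_NV\beta N,\qquad r=2a_2b,\qquad \rho=\frac{r}{NK},\qquad \lambda=\log\frac{2Kd}{\delta},
\end{equation}
and note that $K\lambda\ge2\log96>9$.

\subsection{Posterior Density and Forward Coupling}

The slope and the upward curvature of the log posterior are bounded on $S$. Indeed,
\begin{equation}
\big|\partial_{w_{k,j}}\log p(w)\big|
=\beta\Big|\sum_{i}\res_i(w)\,c_k\psi'(w_k\cdot x_i)\,x_{i,j}\Big|
\le\frac{a_1b}{K}.\label{slope}
\end{equation}
Differentiating twice along $v\in\mathbb{R}^{Kd}$ and discarding a nonpositive term gives
\begin{equation}
\partial_v^2\log p(w)
\le\beta\sum_{i,k}\res_i(w)\,c_k\psi''(w_k\cdot x_i)\,(v_k\cdot x_i)^2
\le\frac\rho2\|\M v\|_2^2.\label{curv}
\end{equation}
If $\psi'$ is merely Lipschitz, then on each segment in $S$ with direction $v$ the function $\log p$ has a Lipschitz derivative, and \eqref{curv} holds almost everywhere on the segment, with the terms having $v_k\cdot x_i=0$ omitted. This suffices for testing concavity.

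We use the forward coupling of \cite{MB}, denoted there by $p^*$. Let $z\le\sqrt{2\lambda}$ be the upper $\delta/(2Kd)$ quantile of the standard normal distribution, and define the convex set
\begin{equation}
B=\{\xi\in\mathbb{R}^{NK}:\|\M\T\xi\|_\infty\le R\},\qquad R=N+z\sqrt{N/\rho}.
\end{equation}
Given $w$, let $\xi$ have the $\mathrm{Normal}(\M w,\rho^{-1}I)$ distribution conditioned on $B$. We write its density as an exponential family,
\begin{align}
p(\xi|w)&=1_B(\xi)\exp\Big(\rho\,\xi\cdot\M w-\frac\rho2\|\xi\|_2^2-\Lambda(w)\Big),\label{forward}\\
\Lambda(w)&=\log\int_B\exp\Big(\rho\,\xi\cdot\M w-\frac\rho2\|\xi\|_2^2\Big)d\xi .
\end{align}
Differentiation under the integral sign gives
\begin{equation}
\nabla\Lambda(w)=\rho\,E[\M\T\xi\,|\,w],\qquad
\partial_v^2\Lambda(w)=\rho^2\Var[\xi\cdot\M v\,|\,w].\label{Lambda}
\end{equation}
The joint density $p(w)p(\xi|w)$ determines $p(\xi)$ and, for $\xi\in B$, the reverse conditional $p(w|\xi)$. These satisfy \eqref{mixture} by Bayes' rule. It remains to show that they are log-concave.

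\subsection{Reverse Conditional Density $p(w|\xi)$}

Conditioning on $B$ removes at most half of the Gaussian variance in any direction.

\begin{lemma}\label{half}
For $w\in S$ and $u\in\mathbb{R}^{NK}$, we have $\Var[u\cdot\xi\,|\,w]\ge\|u\|_2^2/(2\rho)$.
\end{lemma}
\begin{proof}
This is proved in Section \ref{app_half} of the Appendix.
\end{proof}

\begin{theorem}\label{reverse}
For each $\xi\in B$, the density $p(w|\xi)$ is log-concave. Moreover, $\|\nabla_w\log p(w|\xi)\|_\infty\le L$ on $S$, where
\begin{equation}
L=\frac{a_1b}{K}+2\rho N+\sqrt{8\lambda\rho N}.\label{Ldef}
\end{equation}
\end{theorem}
\begin{proof}
On the convex set $S$, up to a term not depending on $w$,
\begin{equation}
\log p(w|\xi)=\log p(w)+\rho\,w\cdot\M\T\xi-\Lambda(w).
\end{equation}
By \eqref{Lambda} and Lemma \ref{half}, $\partial_v^2\Lambda\ge\frac\rho2\|\M v\|_2^2$. Together with \eqref{curv}, this proves concavity. By \eqref{Lambda} and the definition of $B$, each of the last two terms has partial derivatives bounded in absolute value by $\rho R$. Adding \eqref{slope} gives the bound $a_1b/K+2\rho R\le L$.
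\end{proof}

\subsection{Marginal Density $p(\xi)$}

For $\xi\in B$, equation \eqref{forward} gives
\begin{equation}
\log p(\xi)=-\frac\rho2\|\xi\|_2^2+\log\int_S e^{\rho\,\xi\cdot\M w-\Lambda(w)}\,p(w)\,dw .
\end{equation}
The Hessian of this function is $-\rho I+\rho^2\Cov[\M w\,|\,\xi]$. So, as in \cite{MB}, the marginal is strictly log-concave on $B$ provided that
\begin{equation}
\rho\Var[u\cdot\M w\,|\,\xi]<1\quad\text{for all $\xi\in B$ and all unit vectors $u\in\mathbb{R}^{NK}$.}\label{goal}
\end{equation}

\subsection{Conditional Covariance Control}

The next lemma replaces the H\"older argument of \cite[Lemmas 4--7]{MB}.

\begin{lemma}\label{flip}
Let $0\le L\le d/10$, and let $q$ be a positive probability density on $S$ such that $|\log q(w)-\log q(w')|\le L\|w-w'\|_1$ for all $w,w'\in S$. Then for every $v\in\mathbb{R}^{Kd}$,
\begin{equation}
\big(E_q[(v\cdot w)^2]\big)^{1/2}\le\frac2d\,\|v\|_2+\frac{8L}{d^2}\,\|v\|_1.\label{flipbound}
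\end{equation}
\end{lemma}
\begin{proof}
This is proved in Section \ref{app_flip} of the Appendix.
\end{proof}

\begin{theorem}\label{marginal}
Let $L$ be given by \eqref{Ldef}. If $r<1$, or if
\begin{equation}
d\ge10L\sqrt r,\label{newcond}
\end{equation}
then $p(\xi)$ is strictly log-concave on $B$.
\end{theorem}
\begin{proof}
We verify \eqref{goal}. The entries of $\M w$ lie in $[-1,1]$, so $\rho(u\cdot\M w)^2\le\rho NK=r$. This settles the case $r<1$.

Suppose then that $r\ge1$ and \eqref{newcond} holds. Then $L\le d/10$, so by Theorem \ref{reverse} we may apply Lemma \ref{flip} to $q=p(\cdot|\xi)$. Also, \eqref{Ldef} and $K\lambda>9$ give
\begin{equation}
d\ge10L\sqrt r\ge10\rho N\big(2+\sqrt{8K\lambda}\big)>100\rho N .
\end{equation}
Take $v=\M\T u$. Since $|v_{k,j}|\le\sqrt N\|u_k\|_2$, we have $\|v\|_2\le\sqrt{Nd}$ and $\|v\|_1\le\sqrt{Kd}\,\|v\|_2\le d\sqrt{NK}$. Hence
\begin{equation}
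\big(\rho\Var[u\cdot\M w\,|\,\xi]\big)^{1/2}
\le2\sqrt{\frac{\rho N}{d}}+\frac{8L\sqrt r}{d}<\frac2{10}+\frac8{10}=1 .
\end{equation}
\end{proof}

Only a comparison of constants is left.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{reverse} and \ref{marginal}, it is enough to check \eqref{newcond} when $r\ge1$. In that case $\sqrt r\le r\le A_1b/4$. Since $9<K\lambda\le\beta N$,
\begin{equation}
KL=\frac{A_1b}{2}+\sqrt{8rK\lambda}\le\Big(\frac16+\frac1{\sqrt2}\Big)A_1b\sqrt{\beta N}.\label{KL}
\end{equation}
Multiply by $10\sqrt r=10\sqrt{2a_2b}$, and use $10+\frac{10\sqrt2}{6}<13<8\sqrt e$ and $a_2\ge1$. This gives
\begin{equation}
10KL\sqrt r\le13\sqrt{a_2}\,A_1(C_NV)^{3/2}(\beta N)^2\le A_3(\beta N)^2\le Kd .
\end{equation}
\end{proof}

\noindent\textbf{Remark 1.}
In the original parameters, condition \eqref{newcond} reads
\begin{equation}
Kd\ge5\sqrt{2a_2}\,A_1(C_NV\beta N)^{3/2}+40a_2C_NV\beta N\sqrt{2K\log(2Kd/\delta)} .
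\end{equation}
By Theorems \ref{reverse} and \ref{marginal}, this inequality alone yields a log-concave coupling, without the upper bound \eqref{Kcond} on $K$. When \eqref{Kcond} does hold, the right side is at most $C'(\beta N)^{3/2}$, where $C'$ depends only on $a_1$, $a_2$ and $C_NV$.

\medskip
\noindent\textbf{Remark 2.}
Theorem 4 of \cite{MB} uses a value of $A_3$ different from the one in its Theorem 1. With that value, \eqref{dcond} becomes
\[
Kd\ge4\sqrt e\,r\big[A_1b+4\sqrt{1.4\,r\beta N}+1\big].
\]
Theorem \ref{main} holds with this constant as well. For $r\ge1$, the equality in \eqref{KL} and $K\lambda\le\beta N$ give $10KL\sqrt r\le r\big[5A_1b+10\sqrt{8r\beta N}\big]$, and we have $5<4\sqrt e$ and $10\sqrt8<16\sqrt{1.4e}$.

\section{Discussion}

The coupling, the set $B$, the union bound for its probability, and the reduction to \eqref{goal} are due to McDonald and Barron \cite{ISIT,MB}. Gaussian auxiliary variables with a log-concave marginal were used for spin systems by Bauerschmidt and Bodineau \cite{BB}, and for sparse regression by Montanari and Wu \cite{MW}. In a different regime, with Gaussian priors and outer weights scaled by $K^{-1/2}$, Tiwary, Jhajharia and Banerjee \cite{TJB} prove Poincar\'e and log-Sobolev inequalities for the posteriors of wide classification networks.

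Two changes shorten the proof. The first is to keep the whole normalizing constant in $\Lambda$, where \cite{MB} separates out the logarithm of the truncation probability. The gradient of $\Lambda$ is then an average of vectors that are bounded by the definition of $B$, and its Hessian needs only a crude one-sided estimate.

The second is to use the gradient bound one coordinate at a time. In \cite{MB} a bound of this kind is summed over the neurons to control the oscillation of $\log p(w|\xi)$, which is of order $KL$. The resulting variance bound has order $(N/d)\,KL$. Lemma \ref{flip} gives order $(N/d)(1+KL^2/d)$, which accounts for the exponent $3/2$ in Remark 1.

Each device in the proof of Lemma \ref{flip} is familiar. Shrinking a simplex toward one of its points is the volume argument of Blum and Kalai \cite{BK} for universal portfolios. The hyperbolic tangent formula for the conditional mean of a sign is standard for Ising models, and Chatterjee \cite{Ch} uses it to prove concentration. Subtracting successive conditional means is Doob's decomposition \cite{Doob}. Our contribution is to combine them for this problem.

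\section{Conclusion and Future Work}

The log-concave coupling theorem follows from second and fourth moments of single coordinates, and it remains true with a number of parameters of order $(\beta N)^{3/2}$. McDonald and Barron conjecture a covariance bound under which order $\beta N$ would suffice. We do not prove this. The first term of \eqref{flipbound} has the conjectured size. The loss is in the second term, where the conditional means are added in absolute value. Lemma \ref{flip} makes no use of the log-concavity of $p(w|\xi)$, which might help to bound the variance of their sum.

\section{Appendix}

\subsection{Variance after Conditioning on the Set $B$}\label{app_half}

\begin{proof}[Proof of Lemma \ref{half}]
Let $\zeta\sim\mathrm{Normal}(\M w,\rho^{-1}I)$ and let $F$ be the event $\{\zeta\in B\}$. Each of the $Kd$ coordinates of $\M\T\zeta$ is normal, with mean in $[-N,N]$ and variance at most $N/\rho$. It therefore leaves $[-R,R]$ with probability at most $\delta/(Kd)$, and so $P(F^c)\le\delta$.

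We may assume $\|u\|_2=1$. Then $G=\sqrt\rho\,u\cdot(\zeta-\M w)$ is standard normal, and $\rho\Var[u\cdot\xi\,|\,w]=\Var[G\,|\,F]$. Put $m=E[G\,|\,F]$. We have $E(G-m)^2=1+m^2$ and $E(G-m)^4=3+6m^2+m^4\le3(1+m^2)^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Var[G\,|\,F]&\ge E[(G-m)^21_F]=1+m^2-E[(G-m)^21_{F^c}]\\
&\ge(1+m^2)\big(1-\sqrt{3\delta}\big)\ge\frac12 .\qedhere
\end{align*}
\end{proof}

\subsection{Second Moments from Contraction and Sign Flips}\label{app_flip}

\begin{proof}[Proof of Lemma \ref{flip}]
All probabilities and expectations refer to $q$.

\emph{Contraction.} Fix $k$, $j$ and $0\le t<1$, and let $e_j$ be the $j$th basis vector of $\mathbb{R}^d$. Consider the map that replaces the block $w_k$ by
\begin{equation}
(1-t)w_k+t\,\mathrm{sign}(w_{k,j})\,e_j
\end{equation}
and leaves the other blocks unchanged. The new block has $\ell_1$ norm $(1-t)\|w_k\|_1+t$, so this is a bijection from $S\cap\{w_{k,j}\ne0\}$ onto $S\cap\{|w_{k,j}|>t\}$. Its Jacobian is $(1-t)^d$, and it moves each point by at most $2t$ in $\ell_1$ norm. A change of variables gives
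\begin{equation}
P(|w_{k,j}|>t)\le(1-t)^de^{2Lt}\le e^{-0.8\,dt}.
\end{equation}
For $t\ge1$ the probability is zero. Comparing with an exponential distribution, we get
\begin{equation}
E[w_{k,j}^2]\le\frac{2}{(0.8d)^2}\le\frac4{d^2},\qquad
E[w_{k,j}^4]\le\frac{24}{(0.8d)^4}\le\frac{64}{d^4}.\label{moments}
\end{equation}

\emph{Sign flip.} List the coordinates of $w$ as $W_1,\ldots,W_{Kd}$. Condition on $|W_s|=t$ and on all the other coordinates. Two points remain, both in $S$, at $\ell_1$ distance $2t$. If $q_+$ and $q_-$ are the values of $q$ at these points, the conditional mean of $W_s$ has absolute value
\begin{equation}
t\,\frac{|q_+-q_-|}{q_++q_-}=t\tanh\Big(\frac12\Big|\log\frac{q_+}{q_-}\Big|\Big)\le Lt^2 .
\end{equation}
Let $m_s=E[W_s\,|\,W_1,\ldots,W_{s-1}]$. The tower property gives $|m_s|\le L\,E[W_s^2\,|\,W_1,\ldots,W_{s-1}]$, so by Jensen's inequality and \eqref{moments},
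\begin{equation}
E[m_s^2]\le L^2E[W_s^4]\le(8L/d^2)^2 .
\end{equation}

\emph{Orthogonality.} The martingale differences $W_s-m_s$ are orthogonal, and $E[(W_s-m_s)^2]\le E[W_s^2]\le4/d^2$. Write $v\cdot w=\sum_sv_s(W_s-m_s)+\sum_sv_sm_s$. The triangle inequality for the root mean square yields
\[
\big(E[(v\cdot w)^2]\big)^{1/2}
\le\Big(\sum_sv_s^2\,\frac4{d^2}\Big)^{1/2}+\sum_s|v_s|\,\frac{8L}{d^2},
\]
which is \eqref{flipbound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau, A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} \textbf{276} (2019), 2582--2588.

\bibitem{BK} A.~Blum and A.~Kalai, Universal portfolios with and without transaction costs. \emph{Mach. Learn.} \textbf{35} (1999), 193--205.

\bibitem{Ch} S.~Chatterjee, Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} \textbf{138} (2007), 305--321.

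\bibitem{Doob} J.~L. Doob, \emph{Stochastic processes}. Wiley, New York, 1953.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} \textbf{30} (2007), 307--358.

\bibitem{thesis} C.~McDonald, Ph.D. thesis, Department of Statistics and Data Science, Yale University, 2025.

\bibitem{ISIT} C.~McDonald and A.~R. Barron, Log-concave coupling for sampling neural net posteriors. In \emph{IEEE International Symposium on Information Theory}, 2024, arXiv:2407.18802.

\bibitem{MB} C.~McDonald and A.~R. Barron, Rapid Bayesian computation and estimation for neural networks via log-concave coupling. \emph{Math. Stat. Learn.}, arXiv:2411.17667.

\bibitem{MW} A.~Montanari and Y.~Wu, Provably efficient posterior sampling for sparse linear regression via measure decomposition. 2024, arXiv:2406.19550.

\bibitem{TJB} N.~Tiwary, M.~Jhajharia and A.~Banerjee, Width improves posterior sampling in Bayesian neural networks. 2026, arXiv:2611.38578.

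\end{thebibliography}

\end{document}
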